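\documentclass[a4paper]{article}
\usepackage{amsthm,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\io}{\int_\Omega}
\newcommand{\dual}[1]{\langle #1\rangle}
\newcommand{\ddt}{\frac{\mathrm d}{\mathrm dt}}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\fhi}{\varphi}
\DeclareMathOperator{\dive}{div}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title{Global well-posedness for the undamped phase-field model\\
of dynamic fracture in plane elasticity}
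\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the phase-field model of dynamic brittle fracture of Bourdin, Larsen and
Richardson. In two space dimensions we show that regular data of any size generate a
global strong solution, and that no other weak solution has the same data.
Neither the momentum balance nor the damage law contains a viscous or smoothing term.
\end{abstract}

\noindent{\bf AMS (MOS) subject classification:}~~35A02, 35B65, 35L86, 35Q74, 74R10.

\section{Introduction}\label{sec:intro}

This paper deals with the model for crack propagation introduced by Bourdin, Larsen and
Richardson \cite{BLR} (see also \cite{La}), in which elastodynamics is coupled with the
Ambrosio--Tortorelli functional \cite{AT}. The model is meant to predict the path and
the speed of a crack. We address the question of whether its equations do determine the
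evolution, and the related question of whether regular solutions can break down.

Let the body occupy a bounded domain $\Omega\subset\RR^2$. Its state is described by
the displacement $u$, with strain $\varepsilon(u)=(\nabla u+\nabla u^T)/2$, and by a
phase field $z\in[0,1]$. The material is sound where $z=1$, and cracks appear as thin
regions where $z$ is small. The elasticity tensor is $a(z)\CC$, where
\[
 a(z)=z^2+\eta
\]
and $\eta>0$ is an arbitrarily small residual stiffness. By a choice of units we
normalize the density, the toughness and the internal length. The system then reads
\begin{alignat}{2}
 &u_{tt}-\dive\big(a(z)\CC\varepsilon(u)\big)=f
   &&\qquad\text{in }(0,T)\times\Omega,\label{eq:u}\\
 &\alpha(z_t)-\Delta z+z-1+z\,\CC\varepsilon(u):\varepsilon(u)\ni0
   &&\qquad\text{in }(0,T)\times\Omega.\label{eq:z}
\end{alignat}
The body is clamped on a part $\Gamma_D$ of its boundary, a traction acts on the rest,
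and $z$ satisfies the homogeneous Neumann condition. The graph
$\alpha=\partial I_{(-\infty,0]}$ imposes $z_t\le0$, so that cracks do not heal.
Relation \eqref{eq:z} is rate-independent: the phase field responds to the strain
without delay. In the absence of loads, testing by $u_t$ and $z_t$ formally gives
\begin{equation}\label{intro:en}
 \ddt\,\frac12\io\Big(|u_t|^2+a(z)\CC\varepsilon(u):\varepsilon(u)
   +|\nabla z|^2+(1-z)^2\Big)=0 .
\end{equation}
The last two terms make up the surface energy.

Relation \eqref{intro:en} gives neither regularity nor uniqueness, for three reasons.
First, \eqref{eq:u} is a quasilinear wave equation, because $z$ depends on
$\varepsilon(u)$, and this dependence is nonsmooth. Second, the energy is not jointly
convex in $(u,z)$, since the material softens. Third, apart from the term $z-1$ and the
loads, the system is invariant under $(u,z)\mapsto(u,z)(\lambda t,\lambda x)$, and in the
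plane this scaling preserves the energy. Thus the problem is energy-critical, and a wave
might conceivably focus at a crack tip in finite time.

Most of the literature adds dissipation. Larsen, Ortner and S\"uli \cite{LOS} proved
existence of weak solutions with a Kelvin--Voigt term in \eqref{eq:u}; see also
\cite{LRTT}. Caponi \cite{Ca} used instead a dissipation $\|z_t\|_{H^k}^2$, with $k$
larger than half the space dimension. For \eqref{eq:u}--\eqref{eq:z} itself he
constructed weak solutions satisfying an energy inequality. As for strong solutions,
Lasarzik, Rocca and Rossi \cite{LRR} obtained local existence and weak-strong uniqueness
when both equations are viscous. Akagi and Sato \cite{ASa} proved well-posedness for an
uncoupled version of \eqref{eq:z}, and Rakovsky \cite{Ra} studied regularity and
uniqueness for the reversible parabolic Ambrosio--Tortorelli system. We are not aware of
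any uniqueness or regularity theorem for \eqref{eq:u}--\eqref{eq:z}, even for short times.

Here we prove that, for data with one more derivative than the energy requires,
\eqref{eq:u}--\eqref{eq:z} has a {\sl global strong solution}. It is {\sl unique among
all weak solutions}\/ with the energy inequality, and it is stable under finite-energy
perturbations of the initial data. No smallness is assumed. Lipschitz domains, mixed
boundary conditions, measurable anisotropic tensors and initial cracks are allowed.

Our starting point is the method of Akagi and Schimperna \cite{AS} for Fr\'emond's
quasi-static damage model. They dispense with regularizing terms by using a higher-order
test function, $-\Delta z_t$, against which $\alpha(z_t)$ has a sign. They control the
quadratic strain term by elliptic regularity, and arrive at a superlinear differential
inequality, hence at a local solution. In the presence of inertia we apply this idea to
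time derivatives: formally, we differentiate the system in time and test it by
$(u_{tt},z_{tt})$. The term with $\alpha$ again has a sign, and what remains is a cubic
term. The main new estimate (Lemma~\ref{lem:key}) bounds it by
\[
 c\,(1+P)\,M\log M,
\]
where $M$ bounds the second-order norm of the solution and $P$ is the rate of growth of
the surface energy. Since $P$ is integrable in time, this permits a global bound. Because
of softening, the second-order energy is not coercive. We overcome this by showing that
coercivity can be lost only when $P$ is large, and that it is recovered often enough.

Several other ingredients come from earlier work. Second-order energy inequalities for wave
equations with hysteresis are due to Krej\v c\'\i\ \cite{Kr}. Our comparison of solutions
uses the relative energy of Dafermos \cite{Da}, as in \cite{LRR}, and is close to the
uniqueness argument of Mielke and Theil \cite{MT} for convex rate-independent systems.
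Logarithmic losses are handled in the manner of Brezis--Gallou\"et \cite{BG} and
Yudovich \cite{Yu}.

Section~\ref{sec:main} contains the hypotheses and the main theorem.
Section~\ref{sec:proofs} gives the a priori estimates and the uniqueness argument.
In Section~\ref{sec:appro} local strong solutions are constructed by time discretization.

\section{Main result}\label{sec:main}

We write $H=L^2(\Omega)$ for scalar, vector or symmetric matrix fields, with scalar
product $(\cdot,\cdot)$ and norm $\|\cdot\|$. The $L^r$-norm is $\|\cdot\|_r$, and $r'$ is
the conjugate exponent. We set $Z=H^1(\Omega)$, with its usual scalar product
$(\cdot,\cdot)_Z$, and
\[
 Z_b=Z\cap L^\infty(\Omega),\qquad
 V^r=\{w\in W^{1,r}(\Omega;\RR^2):\ w=0\text{ on }\Gamma_D\},\qquad V=V^2 .
\]
It is convenient to put $e(w)=\CC^{1/2}\varepsilon(w)$. Under (A1) below, Korn's
inequality shows that $\|w\|_V=\|e(w)\|$ is equivalent to the $H^1$-norm on $V$.

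For $u\in V$ and $z\in Z_b$, the stored energy $\cE$ and the reaction
$\xi=\xi(u,z)=-D_z\cE$ are
\begin{align}
 \cE(u,z)&=\frac12\io a(z)|e(u)|^2+\frac12\|1-z\|_Z^2,\notag\\
 \dual{\xi,\phi}&=(1-z,\phi)_Z-\io z|e(u)|^2\phi,\qquad \phi\in Z_b.\label{def:xi}
\end{align}
We call $(u,z)$ {\sl stable}\/ if $0\le z\le1$ and $\dual{\xi,\phi}\ge0$ for all
nonnegative $\phi\in Z_b$. By convexity in $z$, this is the crack stability condition of
\cite{LOS,Ca}: $z$ minimizes $\cE(u,\cdot)$ among the functions not exceeding $z$.

\begin{assumption}\label{ass}
(A1) $\Omega\subset\RR^2$ is a bounded Lipschitz domain, $\Gamma_D\subset\partial\Omega$
is a nonempty finite union of closed arcs of positive length, and $\eta>0$. The tensor
$\CC(x)$ is measurable, bounded, symmetric and uniformly positive definite on symmetric
matrices.

\smallskip\noindent
(A2) The external load is the functional $w\mapsto(F(t),e(w))$, where
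$F\in C^2([0,\infty);L^p(\Omega))$ for some $p>2$.

\smallskip\noindent
(A3) $u_0,u_1\in V$, the pair $(u_0,z_0)$ is stable, and there is $b_0\in H$ such that
\[
 (b_0,w)+(a(z_0)e(u_0),e(w))=(F(0),e(w))\qquad\text{for all }w\in V.
\]
\end{assumption}

Body forces and tractions of class $C^2$ in time with values in $L^2$ can be written as
in (A2), by \eqref{meyers} below. The last condition in (A3) says that the initial
acceleration is square integrable. For example, if the initial load is an $L^2$ body
force, (A3) holds for $u_0=0$, $z_0=1$ and any $u_1\in V$. To describe a notch, one may
replace $z_0$ by the minimizer of $\|1-z\|_Z$ among the functions vanishing on a segment.

The total energy of an evolution is
$\cF(t)=\frac12\|u_t\|^2+\cE(u,z)-(F,e(u))$. We denote by $C_w$ the spaces of weakly
continuous functions.

\begin{definition}
A {\sl weak solution}\/ on $[0,T]$ is a pair $(u,z)$ with $u\in C_w([0,T];V)$,
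$u_t\in C_w([0,T];H)$ and $u_{tt}\in L^\infty(0,T;V')$, where $z:[0,T]\to Z$ is
nonincreasing in time and $0\le z\le1$, such that $(u(t),z(t))$ is stable for a.e.~$t$ and
\begin{alignat}{2}
 &\dual{u_{tt},w}+(a(z)e(u),e(w))=(F,e(w))
   &&\quad\text{for all $w\in V$, a.e.~in }(0,T),\label{mom}\\
 &\cF(t)\le\cF(0)-\int_0^t(F_t,e(u))&&\quad\text{for all }t\in[0,T].\label{enin}
\end{alignat}
It is a {\sl strong solution}\/ if, in addition,
\begin{equation}\label{reg}
\begin{gathered}
 u\in W^{1,\infty}(0,T;V)\cap W^{2,\infty}(0,T;H),\\
 z\in W^{1,\infty}(0,T;Z),\qquad z_t\in L^\infty((0,T)\times\Omega).
\end{gathered}
\end{equation}
\end{definition}

For a strong solution, the chain rule gives $\cF'=-(F_t,e(u))+\dual{\xi,-z_t}$, and the
last term is nonnegative. Hence \eqref{enin} is an equality and
\begin{equation}\label{compl}
 z_t\le0,\qquad \xi\ge0,\qquad \dual{\xi,z_t}=0\qquad\text{a.e.~in }(0,T),
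\end{equation}
which is the meaning of \eqref{eq:z}. In particular, strong solutions can be restricted
to subintervals and concatenated.

\begin{theorem}\label{thm:main}
Under Assumption~\ref{ass}, for every $T>0$ there is a strong solution $(u,z)$ on $[0,T]$
with $(u,u_t,z)(0)=(u_0,u_1,z_0)$. If $\essinf z_0>0$, then $\essinf z(T)>0$.

Moreover, $(u,z)$ is the only weak solution with these data. More generally, let
$(\hat u,\hat z)$ be any weak solution with the same load, whose initial values need not
satisfy {\rm(A3)}, and set
\[
 y(t)=\|(\hat u_t-u_t)(t)\|^2+\|(\hat u-u)(t)\|_V^2+\|(\hat z-z)(t)\|_Z^2 .
\]
If $0<y(0)\le1/2$, then
\begin{equation}\label{dep}
 y(t)\le C\,y(0)\exp\big(C\,|\log y(0)|^{1/2}\big)\qquad\text{for all }t\in[0,T],
\end{equation}
where $C$ depends only on $T$ and on the data in Assumption~\ref{ass}.
\end{theorem}

Thus the dependence on the initial state is H\"older continuous, with every exponent less
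than one, at each datum satisfying (A3). The theorem makes no claim about three space
dimensions, about $\eta=0$, or about uniqueness for data that merely have finite energy.

\section{Proofs}\label{sec:proofs}

Throughout, $c$ denotes positive constants depending on the data and on a fixed time
horizon $T$. They never depend on the parameter $M$ used below. By \eqref{enin} and
Gronwall's lemma, a weak solution satisfies $\|u\|_V+\|u_t\|+\|z\|_Z\le c$.

\paragraph{Preliminary inequalities.}

\begin{lemma}\label{lem:tools}
Let $s>1$ and let $g\in L^s(\Omega)$ be nonnegative.
\begin{itemize}
\item[\rm(a)] For $\phi\in Z$ and $N\ge3$,
\[
 \io g\phi^2\le c_s\log N\,\big(\|g\|_1+N^{-1}\|g\|_s\big)\|\phi\|_Z^2 .
\]
\item[\rm(b)] If $\phi\in Z$ and $\|(\phi-k)_+\|_Z^2\le\io g(\phi-k)_+$ for all $k\ge0$,
then $\phi\le c_s\|g\|_s$.
\item[\rm(c)] If $(u,z)$ is stable, then $\|1-z\|_Z^2\le|\Omega|$. Moreover,
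$\|\omega(z)\phi\|_Z\le c_\omega\|\phi\|_Z$ for all $\omega\in C^1([0,1])$ and
$\phi\in Z_b$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) In the plane, $\|\phi\|_{2r}^2\le cr\|\phi\|_Z^2$ for all $r\ge1$. Take $r=s'\log N$
and $\nu=1/\log N$. Then
$\|g\|_{r'}\le\|g\|_1^{1-\nu}\|g\|_s^\nu\le3(\|g\|_1+N^{-1}\|g\|_s)$, and we conclude by
H\"older's inequality.

(b) Fix $r>2s'$ and let $A_k=\{\phi>k\}$. The embedding $Z\subset L^r$ gives
$(l-k)|A_l|^{1/r}\le c\|g\|_s|A_k|^{1/s'-1/r}$ for $l>k$. Since $r/s'-1>1$,
Stampacchia's iteration lemma applies.

(c) Stability gives $(1-z,z)_Z\ge0$, so $\|1-z\|_Z^2\le(1-z,1)_Z\le|\Omega|$. It also
gives $(1-z,z\phi^2)_Z\ge0$, whence
$\|\phi\nabla z\|^2\le2\|\phi\nabla z\|\|\nabla\phi\|+\frac14\|\phi\|^2$. Therefore
$\|\phi\nabla z\|\le2\|\phi\|_Z$, and the claim follows.
\end{proof}

We shall use the following theorem of Herzog, Meyer and Wachsmuth
\cite[Theorem~1.1 and Proposition~1.2]{HMW}. It applies because (A1) implies regularity
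in the sense of Gr\"oger \cite{Gr}. For all $q>2$ close enough to $2$, all measurable $a$
with $\eta\le a\le1+\eta$, and all $\ell\in(V^{q'})'$, the solution $u\in V$ of
$(a\,e(u),e(\cdot))=\ell$ satisfies
\begin{equation}\label{meyers}
 \|e(u)\|_q\le c\,\|\ell\|_{(V^{q'})'},
\end{equation}
with $q$ and $c$ independent of $a$. We fix such a $q\le\min\{p,4\}$ and put
$\theta=1-2/q$. We also define $m>1$ by $1/m=1/2+1/q$.

\begin{lemma}\label{lem:ell}
Let $t\in[0,T]$, $M\ge3$, $0\le z\le1$, $\|u\|_V\le R$ and $\sigma=a(z)e(u)$. Suppose that
\begin{equation}\label{ell}
 (b,w)+(\sigma-F(t),e(w))=0\quad\text{for all }w\in V,\qquad \|b\|^2\le M .
\end{equation}
Then $\|e(u)\|_q\le cM^{\theta/2}$. Moreover, for all $\delta>0$, $\vartheta\in Z_b$ and
$w\in V$,
\begin{equation}\label{compact}
 |(\vartheta\sigma,e(w))|\le\|\vartheta\|_Z
   \big(\delta\|w\|_V+c_\delta\sqrt{M\log M}\,\|w\|\big).
\end{equation}
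The constants may depend on $R$, but not on $t$, $z$ or $M$.
\end{lemma}

\begin{proof}
For $w\in V^{q'}$ and $0<r\le1$ there is $w_r\in V$ such that
\[
 \|w_r\|_V\le cr^{-\theta}\|w\|_{W^{1,q'}},\qquad
 \|w-w_r\|\le cr^{1-\theta}\|w\|_{W^{1,q'}} .
\]
On $\RR^2$ these bounds hold for convolution with a radial mollifier of radius comparable
to $r$, by Young's inequality. We reduce to this case by a partition of unity and
bi-Lipschitz charts onto half-planes or quadrants, each side of which is wholly Dirichlet
or wholly Neumann. We reflect oddly across Dirichlet sides and evenly across the others.
Mollification preserves these symmetries, hence the boundary condition.

By \eqref{ell}, $\|b\|_{V'}\le c$. Writing $w=w_r+(w-w_r)$ with $r=M^{-1/2}$, we get
$|(b,w)|\le cM^{\theta/2}\|w\|_{W^{1,q'}}$. Now \eqref{meyers} gives the first claim.

For \eqref{compact} we may assume, by truncation, that $w$ is bounded. Testing
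\eqref{ell} by $\vartheta w$ yields
\[
 |(\vartheta\sigma,e(w))|\le\sqrt M\,\|\vartheta w\|
  +c\|\sigma-F\|_q\|\nabla\vartheta\|\,\|w\|_{2/\theta}+|(\vartheta F,e(w))| .
\]
Apply Lemma~\ref{lem:tools}(a) with $g=|w|^2$, $s=2$ and $N=KM^2$. The first term is at
most
\[
 c\|\vartheta\|_Z\sqrt{M\log N}\,\big(\|w\|+N^{-1/2}\|w\|_V\big).
\]
This has the required form for large $K=K(\delta)$, because
$M\log N/N\le(2+\log K)/K$. By the Gagliardo--Nirenberg inequality, the second term is at
most $c\|\vartheta\|_Z(\sqrt M\|w\|)^\theta\|w\|_V^{1-\theta}$, and Young's inequality
applies. Finally, $F([0,T])$ is compact in $L^q$. So $F(t)$ is within any prescribed
$L^q$-distance $\delta'$ of one of finitely many fields $F_i$ with
$\CC^{1/2}F_i\in C_c^\infty(\Omega)$. Integrating by parts the term with $F_i$, we bound
the third term by $\|\vartheta\|_Z(c\delta'\|w\|_V+c_{\delta'}\|w\|)$.
\end{proof}

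\paragraph{The differentiated damage law.}
For a solution we abbreviate $e=e(u)$ and $\sigma=a(z)e$. If it is strong, we also set
\[
 d=e(u_t),\qquad \fhi=-z_t\ge0 .
\]
Let $\cT$ be the set of interior times at which $u$, $u_t$, $z$ are differentiable in $V$,
$H$, $Z$, respectively, and \eqref{mom} and \eqref{compl} hold. It has full measure. For
$t\in\cT$ and fixed $\phi\in Z_b$, we may differentiate \eqref{def:xi} to get
\begin{equation}\label{xit}
 \dual{\xi_t,\phi}=(\fhi,\phi)_Z+\io\big(\fhi|e|^2-2z\,e\cdot d\big)\phi .
\end{equation}
Suppose that $0\le\phi\le K\fhi(t)$ for some constant $K$. By \eqref{compl}, the
nonnegative function $s\mapsto\dual{\xi(s),\phi}$ vanishes at $t$, so it has a minimum
there. Hence
\begin{equation}\label{active}
 \dual{\xi(t),\phi}=\dual{\xi_t(t),\phi}=0
 \qquad\text{if }t\in\cT,\quad\phi\in Z_b,\quad0\le\phi\le K\fhi(t).
\end{equation}
We shall work with the four quantities
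\begin{alignat*}{2}
 \cN&=\|u_{tt}\|^2+\io a(z)|d|^2,\qquad& B&=\|\fhi\|_Z^2+\|\fhi e\|^2,\\
 P&=\io z\fhi|e|^2,& Y&=\io\fhi^2|e||d| .
\end{alignat*}
Taking $\phi=\fhi$ in \eqref{active} and using Lemma~\ref{lem:tools}(c), we find
\begin{equation}\label{BP}
 B=2(z\fhi e,d),\qquad P=\frac12\ddt\|1-z\|_Z^2,\qquad \int_0^TP\le\frac{|\Omega|}2 .
\end{equation}

\paragraph{Relative energy.}
The next lemma will give both the second-order estimate and uniqueness.

\begin{lemma}\label{lem:rel}
Let $(u,z)$ be a weak solution with load $F$, and let $(\tilde u,\tilde z)$ be a strong
solution with load $\tilde F$. Set $U=u-\tilde u$, $E=e(U)$, $\zeta=z-\tilde z$,
$G=F-\tilde F$ and
\[
 \cR=\frac12\Big(\|U_t\|^2+\io a(z)|E|^2+\|\zeta\|_Z^2+\|\zeta\tilde e\|^2\Big)
   +\big((z+\tilde z)\zeta\tilde e,E\big).
\]
Then, for every $t$,
\begin{gather}
 \big[\cR-(G,E)\big]_0^t\le\int_0^t\big(J-(G_t,E)\big),\label{rel}\\
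 J=\io\big((z+\tilde z)\zeta E+\zeta^2\tilde e\big)\cdot\tilde d
   -\io\tilde\fhi\,\big(z|E|^2+2\zeta\tilde e\cdot E\big).\notag
\end{gather}
\end{lemma}

\begin{proof}
Let $I=(\tilde u_t,U_t)+(\tilde\sigma-\tilde F,E)$. Expanding the squares gives
\begin{equation}\label{split}
 \cR-(G,E)=\cF-\tilde{\cF}-I+\dual{\tilde\xi,\zeta}+(G,\tilde e).
\end{equation}
The function $I$ is continuous, and
\[
 I'=\dual{U_{tt},\tilde u_t}+(\tilde\sigma_t-\tilde F_t,E)
   =(G-\sigma+\tilde\sigma,\tilde d)+(\tilde\sigma_t-\tilde F_t,E).
\]
To justify this, mollify $U$ in time. The two other terms of the product rule,
$(\tilde u_{tt},U_t)$ and $(\tilde\sigma-\tilde F,e(U_t))$, then cancel by \eqref{mom},
and the mollification can be removed.

Since $\tilde\xi\ge0$ and $z$ is nonincreasing, for $t_1<t_2$ we have
\[
 \dual{\tilde\xi(t_2),z(t_2)}-\dual{\tilde\xi(t_1),z(t_1)}
  \le\int_{t_1}^{t_2}\dual{\tilde\xi_t(s),z(t_2)}\,\mathrm ds .
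\]
Sum over a partition and let its mesh tend to zero. Outside a countable set of times, $z$
is continuous in $L^1$ and weakly continuous in $Z$. So \eqref{xit} and dominated
convergence give $[\dual{\tilde\xi,z}]_0^t\le\int_0^t\dual{\tilde\xi_t,z}$. With
$\tilde z$ in place of $z$, equality holds by \eqref{compl}.

We insert these facts, \eqref{enin} and the energy equality for $\tilde{\cF}$ into
\eqref{split}. This proves \eqref{rel} with $J$ replaced by
\[
 J_0=(\sigma-\tilde\sigma,\tilde d)-(\tilde\sigma_t,E)+\dual{\tilde\xi_t,\zeta}.
\]
By stability of $(u,z)$ and \eqref{compl},
\[
 0\le\dual{\xi-\tilde\xi,\tilde\fhi}
  =-(\zeta,\tilde\fhi)_Z-\io\big(z|e|^2-\tilde z|\tilde e|^2\big)\tilde\fhi .
\]
Using \eqref{xit} and
$\tilde\sigma_t=a(\tilde z)\tilde d-2\tilde z\tilde\fhi\tilde e$, and collecting the
terms with $\tilde d$ and those with $\tilde\fhi$, we obtain
$J_0+\dual{\xi-\tilde\xi,\tilde\fhi}=J$.
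\end{proof}

Apply the lemma to the translate $(u,z)(\cdot+h)$ of a strong solution and to the solution
itself, between two times $s<t$ in $\cT$. At each time in $\cT$, as $h\to0$, we have
$U_t/h\to u_{tt}$ and $E/h\to d$ in $H$, and $\zeta/h\to-\fhi$ in $Z$. By \eqref{reg}
these quotients are uniformly bounded, the last one also in $L^\infty$. Hence
\[
 \frac{2\cR}{h^2}\to\cN+B-4(z\fhi e,d)=\cN-B,\qquad
 \frac J{h^2}\to3\io\big(\fhi^2e\cdot d-z\fhi|d|^2\big).
\]
Irreversibility allows us to drop the last term. By dominated convergence,
\begin{equation}\label{second}
 \big[\cN-B-2(F_t,d)\big]_s^t\le\int_s^t\big(6Y-2(F_{tt},d)\big)
 \qquad\text{for }s<t\text{ in }\cT .
\end{equation}

\paragraph{The global estimate.}
Both unfavorable terms in \eqref{second}, $Y$ and $B$, can be bounded through the growth
rate $P$ of the surface energy.

\begin{lemma}\label{lem:key}
Let $(u,z)$ be a strong solution, $t\in\cT$, $M\ge3$ and $\cN(t)\le M$. Then, at time $t$,
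\begin{equation}\label{key}
 Y\le c(1+P)M\log M,\qquad B^3\le c(1+P)^2M^2\log M .
\end{equation}
\end{lemma}

\begin{proof}
We have $\|d\|^2\le M/\eta$ and, by Lemma~\ref{lem:ell}, $\|e\|_q^2\le cM$. Taking
$\phi=(\fhi-k)_+$ in \eqref{active} and using Lemma~\ref{lem:tools}(b) with
$g=2|e||d|\in L^m$, we get $\|\fhi\|_\infty\le cM$.

For $\kappa\in(0,1)$ put $z_\kappa=z+\kappa$ and
\[
 \phi_1=\frac{\fhi^2}{z_\kappa},\qquad \phi_2=\frac{\fhi^3}{z_\kappa^2},\qquad
 \chi=\frac{\fhi^{3/2}}{z_\kappa^{1/2}} .
\]
These functions belong to $Z_b$ and satisfy the Picone-type identity
\begin{equation}\label{picone}
 8|\nabla\chi|^2=9\nabla\fhi\cdot\nabla\phi_1-\nabla z\cdot\nabla\phi_2 .
\end{equation}
Indeed, with $\rho=\fhi/z_\kappa$, both sides are equal to
$18\rho|\nabla\fhi|^2-12\rho^2\nabla\fhi\cdot\nabla z+2\rho^3|\nabla z|^2$.
By \eqref{active}, $\dual{\xi_t,\phi_1}=0$ and $\dual{\xi,\phi_2}=0$. Since
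$\fhi\phi_1=\chi^2$, $z\phi_1\le\fhi^2$ and $z\phi_2\le\chi^2$, these relations give
\[
 \io\nabla\fhi\cdot\nabla\phi_1\le2Y-\io(1+|e|^2)\chi^2,\qquad
 -\io\nabla z\cdot\nabla\phi_2\le\io(1+|e|^2)\chi^2 .
\]
Combining them with \eqref{picone}, we obtain
\begin{equation}\label{chi}
 \|\chi\|_Z^2\le\tfrac94\,Y .
\end{equation}
Now write $\fhi^4|e|^2=g\chi^2$ with $g=z_\kappa\fhi|e|^2$, and note that
$\|g\|_{q/2}\le cM^2$. Lemma~\ref{lem:tools}(a) with $N=M^2$, together with \eqref{chi},
yields
\[
 Y^2\le\|d\|^2\io g\chi^2\le cM\log M\,\Big(1+\io z_\kappa\fhi|e|^2\Big)\,Y .
\]
Letting $\kappa\to0$ proves the first bound. For the second, $z\le1$ gives
\[
 z\fhi|e||d|\le\big(\fhi^2|e||d|\big)^{1/3}\big(z\fhi|e|^2\big)^{1/3}|d|^{2/3}.
\]
Thus $B^3\le8YP\|d\|^2$ by \eqref{BP} and H\"older's inequality.
\end{proof}

\begin{proposition}\label{prop:glob}
Let $T_*<\infty$, and let $(u,z)$ be a strong solution on $[0,t]$ for every $t<T_*$.
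Then $\cN$ is bounded on $\cT\subset(0,T_*)$.
\end{proposition}

\begin{proof}
We take $T=T_*$ as the time horizon and write $\mu(s,t)=\int_s^t(1+P)$. Let
$\gamma\in(0,1)$ be a constant to be chosen. Suppose that $t_0\in\cT$, $t_0<t_1<T_*$,
$M\ge3$ and
\begin{equation}\label{window}
 \cN\le M\ \text{ on }\cT\cap[t_0,t_1],\qquad \mu(t_0,t_1)\log M\le\gamma .
\end{equation}
In the following, $s$ and $t$ lie in $\cT\cap[t_0,t_1]$. The load terms in \eqref{second}
are at most $c\sqrt M\le\gamma M+c/\gamma$. So \eqref{second} and \eqref{key} give
\begin{equation}\label{g1}
 \cN(t)\le B(t)+\cN(t_0)+c\gamma M+c/\gamma .
\end{equation}

Next, we bound $B(t)$ by the value of $\cN$ at a nearby time $s\le t$. Let
$w=u_t(t)-u_t(s)$, so that $\|w\|_V\le c\sqrt M$ and $\|w\|\le(t-s)\sqrt M$. By
\eqref{BP},
\[
 B(t)=2(z\fhi e,d(s))+2(\vartheta\sigma,e(w)),\qquad \vartheta=\frac{z\fhi}{a(z)},
\]
where $z,\fhi,e,\sigma$ are evaluated at $t$. We have $\|z\fhi e\|\le\sqrt{B(t)}$, and
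$\|\vartheta\|_Z\le c\sqrt{B(t)}$ by Lemma~\ref{lem:tools}(c). Hence \eqref{compact}
implies
\[
 \sqrt{B(t)}\le c\sqrt{\cN(s)}
   +c\sqrt M\,\big(\delta+c_\delta(t-s)\sqrt{M\log M}\big).
\]
Choosing first $\delta$ and then $\beta>0$ small, independently of $M$ and $\gamma$, we get
\begin{equation}\label{g2}
 B(t)\le c\,\cN(s)+\frac M4\qquad\text{if }0\le t-s\le\tau:=\frac\beta{\sqrt{M\log M}} .
\end{equation}

If $t-t_0\le\tau$, we use \eqref{g2} with $s=t_0$. Otherwise, by \eqref{window}, there is
$s\in\cT\cap(t-\tau,t)$ with
\[
 1+P(s)\le\frac{\gamma}{\tau\log M}=\frac\gamma\beta\sqrt{\frac M{\log M}} .
\]
At this time \eqref{key} gives $B(s)\le c\gamma^{2/3}M$. Then \eqref{g1} gives
$\cN(s)\le\cN(t_0)+c\gamma^{2/3}M+c/\gamma$. In both cases, \eqref{g1} and \eqref{g2}
lead to
\[
 \cN(t)\le c_1\cN(t_0)+c_1/\gamma+\big(\tfrac14+c_1\gamma^{2/3}\big)M,
\]
with $c_1$ independent of $\gamma$. We fix $\gamma$ so that $c_1\gamma^{2/3}\le1/4$.

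Let $S(t)=3+\sup\{\cN(s):s\in\cT,\ s\le t\}$. This function is finite and nondecreasing on
$(0,T_*)$. Taking $M=S(t_1)$ above, we find $K\ge2$ such that, for $t_0\in\cT$ and
$t_0<t_1<T_*$,
\begin{equation}\label{doubling}
 \mu(t_0,t_1)\log S(t_1)\le\gamma\quad\Longrightarrow\quad S(t_1)\le KS(t_0).
\end{equation}
In particular, $S(t+)\le KS(t-)$ for every $t\in(0,T_*)$.

Suppose that $S$ is unbounded, and let $\Lambda=4K^2$. For each large integer $j$, choose
$t_j\in\cT$ just after $\inf\{t:S(t)\ge\Lambda^j\}$. By the bound on the jumps of $S$, we
can arrange that $\Lambda^j\le S(t_j)\le2K\Lambda^j$. Then $S(t_{j+1})>KS(t_j)$, so
$t_j<t_{j+1}$, and \eqref{doubling} forces
\[
 \mu(t_j,t_{j+1})>\frac\gamma{(j+2)\log\Lambda}.
\]
The sum over $j$ diverges, whereas $\mu(0,T_*)\le T_*+|\Omega|/2$ by \eqref{BP}. This is
a contradiction.
\end{proof}

\paragraph{Separation from zero.}
Let $(u,z)$ be a strong solution on $[0,T]$ with $\kappa:=\essinf z_0>0$. Note that
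\eqref{ell} holds at every time with a fixed $M$: take weak limits of $u_{tt}$ along
$\cT$. So $\|e\|_q$ is bounded, and
\[
 |e(t)|^2\le W:=|e(0)|^2+2\int_0^T|e||d|\,\mathrm ds\in L^m(\Omega).
\]
Let $\underline z\in Z$ solve
\begin{equation}\label{barrier}
 (\underline z,\phi)_Z+\io W\underline z\,\phi=\kappa\io\phi
 \qquad\text{for all }\phi\in Z .
\end{equation}
The maximum principle gives $0\le\underline z\le\kappa$. Put $g=\underline z-z$ and
$\phi=g_+^2\fhi$. Since $g_t=\fhi\ge0$, relations \eqref{active} and \eqref{barrier} yield
\[
 \ddt\io\Big(\frac12g_+^2|\nabla g|^2+\frac14g_+^4\Big)\le(g,\phi)_Z
  =\io\big(\kappa-1+z|e|^2-W\underline z\big)\phi\le0 .
\]
As $g_+(0)=0$, we conclude that $z\ge\underline z$ on $[0,T]$.

For $\delta>0$ let $\lambda=\log(\kappa/(\underline z+\delta))$, and test \eqref{barrier}
by $(\lambda-k)_+/(\underline z+\delta)$ with $k\ge0$. This gives
\[
 \|\nabla(\lambda-k)_+\|^2+\io\exp(\lambda)(\lambda-k)_+\le\io(1+W)(\lambda-k)_+ .
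\]
Since $\exp(\lambda)\ge(\lambda-k)_+$, Lemma~\ref{lem:tools}(b) applies. Letting
$\delta\to0$, we obtain $z\ge\kappa\exp(-c\|1+W\|_m)>0$.

\paragraph{Uniqueness and continuous dependence.}
We use the notation of Lemma~\ref{lem:rel}, with $\tilde F=F$. Let $(u,z)$ be a weak
solution on $[0,T]$ and $(\tilde u,\tilde z)$ a strong solution on $[0,T']$, where $T'>T$.
Put $y=\|U_t\|^2+\|E\|^2+\|\zeta\|_Z^2$ and assume $y(0)\le1/2$. Constants may now depend
on the norms \eqref{reg} of $(\tilde u,\tilde z)$.

By Lemma~\ref{lem:ell}, $\|\tilde e\|_q\le c$. So $\|\zeta\tilde e\|\le c\|\zeta\|_Z$ and
$\cR\le cy$. The last term of $\cR$ equals $(\vartheta\tilde\sigma,e(U))$ with
$\vartheta=(2\tilde z\zeta+\zeta^2)/a(\tilde z)$, and
$\|\vartheta\|_Z\le c\|\zeta\|_Z$ by Lemma~\ref{lem:tools}(c). Hence \eqref{compact} gives
\begin{equation}\label{coerc}
 y(t)\le c\,\cR(t)+c\|U(t)\|^2\le c\,\cR(t)+cy(0)+c\int_0^ty .
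\end{equation}

The term of $J$ containing $\tilde d$ cannot be bounded directly by $cy$, because
$\tilde d$ is only in $L^2$. We therefore average over time shifts. Let
$0<h\le\min\{1/2,T'-T\}$. For $s\in(0,h)$, apply \eqref{rel} to the strong solution
$(\tilde u,\tilde z)(\cdot+s)$, whose load is $F(\cdot+s)$. The shift changes $\tilde z$
by $O(h)$ in $Z$ and in $L^\infty$, and it changes $\tilde e$, $\tilde u_t$, $F$ and $F_t$
by $O(h)$ in $H$. Up to an error $ch$, we may thus undo the shift in every factor except
$\tilde d$ and $\tilde\fhi$. The terms with $\tilde\fhi$ are at most $cy$. Averaging over
$s$, we obtain
\[
 \cR(t)\le\cR(0)+ch+c\int_0^t\big(y+y^{1/2}\|\zeta D_h\|\big),\qquad
 D_h=\frac{\tilde e(\cdot+h)-\tilde e}h .
\]
Here $\|D_h\|\le c$ and $\|D_h\|_q\le c/h$. Lemma~\ref{lem:tools}(a) with $g=|D_h|^2$ and
$N=h^{-2}$ gives $\|\zeta D_h\|^2\le c|\log h|\,y$. By \eqref{coerc} and Gronwall's lemma,
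\begin{equation}\label{gron}
 y(t)\le c\,(y(0)+h)\exp\big(c|\log h|^{1/2}\big)\qquad\text{for all }t\in[0,T].
\end{equation}
If $y(0)=0$, letting $h\to0$ gives $y\equiv0$. If $y(0)>0$ and $T'=T+1$, the choice
$h=y(0)$ gives \eqref{dep}.

\paragraph{Conclusion.}
Proposition~\ref{prop:loc} below provides a local strong solution. By uniqueness, it has a
maximal extension to an interval $[0,T_*)$. Suppose that $T_*<\infty$. For $t_0\in\cT$,
the values $(u,u_t,z)(t_0)$ satisfy (A3) with load $F(t_0+\cdot)$ and $b_0=u_{tt}(t_0)$.
By Proposition~\ref{prop:glob}, their norms are bounded independently of $t_0$. Applying
Proposition~\ref{prop:loc} with $t_0$ close to $T_*$, we continue the solution past $T_*$,
a contradiction. Hence $T_*=\infty$, and Theorem~\ref{thm:main} follows. It only remains
to prove local existence.

\section{Approximation}\label{sec:appro}

We use the alternating time discretization of \cite{BLR,LOS}, without viscosity. It treats
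the constraint exactly and admits a discrete form of \eqref{second}.

\begin{proposition}\label{prop:loc}
Assume {\rm(A1)--(A2)} and let $T,M_0>0$. There is $T_0>0$ with the following property.
If $t_0\in[0,T]$, and {\rm(A3)} holds for the load $F(t_0+\cdot)$ with
$\|u_0\|_V+\|u_1\|_V+\|b_0\|\le M_0$, then a strong solution with these data exists on
$[0,T_0]$.
\end{proposition}

We write $F$ for $F(t_0+\cdot)$. All constants below depend on the initial data only
through $M_0$, and are uniform in $t_0$. The proof has three steps.

\smallskip
{\bf(1)}~~Fix a time step $\tau>0$. Set $u^0=u_0$, $v^0=u_1$, $b^0=b_0$,
$z^{-1}=z^0=z_0$ and $F^k=F(k\tau)$. For $k\ge1$ write
\begin{alignat*}{2}
 v^k&=(u^k-u^{k-1})/\tau,\qquad& b^k&=(v^k-v^{k-1})/\tau,\\
 \fhi^k&=(z^{k-1}-z^k)/\tau,& G^k&=(F^k-F^{k-1})/\tau .
\end{alignat*}
We also put $\fhi^0=0$, $e^k=e(u^k)$ and $d^k=e(v^k)$. At step $k\ge1$ we first find
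$u^k\in V$ from the coercive linear problem
\begin{equation}\label{d:mom}
 (b^k,w)+(a(z^{k-1})e^k,e(w))=(F^k,e(w))\qquad\text{for all }w\in V.
\end{equation}
Then $z^k$ is the minimizer of the strictly convex functional $\cE(u^k,\cdot)$ on
$\{z\in Z:z\le z^{k-1}\}$. Comparison with its positive part shows that $z^k\ge0$. With
$\xi^k=\xi(u^k,z^k)$, minimality gives
\begin{equation}\label{d:compl}
 \xi^k\ge0,\qquad\dual{\xi^k,\fhi^k}=0 .
\end{equation}
By (A3), both \eqref{d:mom} and \eqref{d:compl} also hold for $k=0$.

Let $\cF^k=\frac12\|v^k\|^2+\cE(u^k,z^k)-(F^k,e^k)$. Testing \eqref{d:mom} by $\tau v^k$
and using $\cE(u^k,z^k)\le\cE(u^k,z^{k-1})$, we get
\begin{equation}\label{d:en}
 \cF^k\le\cF^{k-1}-\tau(G^k,e^{k-1}).
\end{equation}
So, on bounded time intervals, $u^k$, $v^k$, $b^k$, $z^k$ are bounded in $V$, $H$, $V'$,
$Z$, respectively. By the theorems of Ascoli and Helly, along a sequence $\tau\to0$ the
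piecewise constant interpolants of $(u^k,v^k,z^k)$ converge at every time to a limit
$(u,u_t,z)$, weakly in $V\times H\times Z$. By monotonicity, the interpolants of $z^k$ and
$z^{k-1}$ differ by $O(\tau)$ in $L^1$ of space-time. Hence \eqref{d:mom} passes to the
limit. The integral $\io\omega|e|^2$ is lower semicontinuous when $e$ converges weakly in
$H$ and the weights $\omega\ge0$ converge boundedly in measure. Thus stability and
\eqref{d:en} pass to the limit too, and $(u,z)$ is a weak solution (compare \cite{Ca}).

\smallskip
{\bf(2)}~~Set $\cN^k=\|b^k\|^2+\io a(z^{k-1})|d^k|^2$. For $k\ge1$ set
\begin{alignat*}{2}
 g^k&=z^k(e^k+e^{k-1}),& \hat g^k&=(z^{k-1}+z^{k-2})e^{k-1},\\
 B^k&=\|\fhi^k\|_Z^2+\|\fhi^ke^{k-1}\|^2,\qquad& X^k&=(\fhi^kg^k,d^k),
\end{alignat*}
and let $B^0=X^0=0$. Terms with the factor $\fhi^0$ are understood to vanish. Subtract
\eqref{d:mom} at steps $k$ and $k-1$, and test by $b^k$. Since
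$a(z^{k-1})\le a(z^{k-2})$, we obtain
\begin{equation}\label{d:A}
 \tfrac12(\cN^k-\cN^{k-1})\le(\fhi^{k-1}\hat g^k+G^k,\,d^k-d^{k-1}).
\end{equation}
For the damage law, we have
\begin{equation}\label{d:xi}
 \tau^{-1}\dual{\xi^k-\xi^{k-1},\phi}
  =(\fhi^k,\phi)_Z+\io\big(\fhi^k|e^{k-1}|^2-g^k\cdot d^k\big)\phi .
\end{equation}
By \eqref{d:compl}, this is nonpositive whenever $0\le\phi\le\fhi^k$. So
Lemma~\ref{lem:tools}(b) gives
\begin{equation}\label{d:sup}
 \|\fhi^k\|_\infty\le c\|g^k\|_q\|d^k\|,\qquad B^k\le X^k .
\end{equation}
The expression \eqref{d:xi} is also nonpositive for $\phi=\fhi^k-\fhi^{k-1}$. This is the
monotonicity of $\alpha$, and it is the counterpart of the test by $-\Delta z_t$ in
\cite{AS}. It yields
\[
 \tfrac12(B^k-B^{k-1})\le\big((\fhi^k-\fhi^{k-1})g^k,d^k\big)
  +\tfrac12\io|\fhi^{k-1}|^2\big(|e^{k-1}|^2-|e^{k-2}|^2\big).
\]
Adding \eqref{d:A} and summing over the steps, we arrive at
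\begin{equation}\label{d:second}
 \tfrac12(\cN^k+B^k)\le X^k+\tfrac12\cN^0
   +\sum_{j=1}^k\big((G^j,d^j-d^{j-1})+r^j\big),
\end{equation}
where
\begin{align*}
 r^j={}&\big(\fhi^{j-1}(\hat g^j-g^j),d^j\big)
   +\big(\fhi^{j-1}(g^{j-1}-\hat g^j),d^{j-1}\big)\\
  &+\tfrac12\io|\fhi^{j-1}|^2\big(|e^{j-1}|^2-|e^{j-2}|^2\big).
\end{align*}

{\bf(3)}~~We claim that $\cN^k\le K$ whenever $k\tau\le2T_0$, for suitable $K\ge\cN^0$ and
$T_0\le1/2$. Assume this for all indices less than $k$. We denote by $c_K$ constants that
depend on $K$, and by $c$ those that do not. Neither kind depends on $\tau$, $k$ or $T_0$.

Lemma~\ref{lem:ell}, applied to \eqref{d:mom}, and \eqref{d:sup} give
\begin{equation}\label{d:crude}
 \cN^j+\|e^j\|_q+\|\fhi^j\|_\infty+B^j\le c_K
\end{equation}
for $j<k$. Then \eqref{d:A} gives $\cN^k\le c_K$, so \eqref{d:crude} holds for $j=k$ as
well. Up to index $k$, each step therefore changes $z^j$ in $L^\infty$, and $e^j$ in $H$,
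by at most $c_K\tau$. Consequently
\[
 \sum_{j=1}^k|r^j|\le c_KT_0,\qquad\|g^k-2z_0e^0\|\le c_KT_0 .
\]
Summation by parts and (A2) bound the sum of the load terms in \eqref{d:second} by
$\frac18\cN^k+c+c_KT_0$.

To estimate $X^k$, let $\vartheta=2z_0\fhi^k/a(z_0)$. Lemma~\ref{lem:tools}(c) gives
$\|\vartheta\|_Z\le c\sqrt{B^k}$. We apply \eqref{compact} to the {\sl initial}\/ state,
with $w=v^k$, and recall that $\|v^k\|\le c$. For small $\delta$ we obtain
\[
 X^k\le\big(\vartheta a(z_0)e^0,e(v^k)\big)+c_KT_0
  \le\tfrac12B^k+\tfrac18\cN^k+c+c_KT_0 .
\]
Now \eqref{d:second} becomes $\cN^k\le c_2+c_KT_0$, with $c_2\ge\cN^0$ independent of $K$.
We choose $K=c_2+1$, and then $T_0$ such that $c_KT_0\le1$. This closes the induction.

Thus \eqref{d:crude} holds uniformly in $\tau$ up to time $2T_0$. It bounds the difference
quotients of $u^k$ in $V$, of $v^k$ in $H$, and of $z^k$ in $Z$ and in $L^\infty$. The
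limit found in step~(1) therefore satisfies \eqref{reg} on $[0,T_0]$. This proves
Proposition~\ref{prop:loc} and completes the proof of Theorem~\ref{thm:main}.\qed

\begin{remark}
Step (1) works on any interval $[0,T]$. By uniqueness, the whole family of discrete
solutions converges as $\tau\to0$, so the computed crack does not depend on the choice of
a subsequence. The convergence is strong in $V\times H\times Z$ at every time. Indeed, by
\eqref{d:en} and the energy equality, the upper limit of the discrete total energies does
not exceed $\cF(t)$. The kinetic, elastic and surface energies are lower semicontinuous,
so each of them converges.
\end{remark}

\begin{remark}
The proofs apply unchanged to antiplane shear, where $u$ is scalar and
$e(u)=\CC^{1/2}\nabla u$. In that case \eqref{meyers} is Gr\"oger's theorem \cite{Gr}.
The restriction to the plane, on the other hand, is essential to our argument, above all
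in the use of Lemma~\ref{lem:tools}(a) to obtain \eqref{key}.
\end{remark}

\end{document}
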